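\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Larger subsets of $\PP^4$ with no four points on a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{51E22, 51E21}

\begin{abstract}
We construct subsets of $\PP^4$ over $\F_q$ without four coplanar points. Their size is $2q+4$ when $q\ge 9$ is a power of $3$, in which case they are maximal with respect to inclusion, $2q-2\sqrt q+1$ when $q$ is a square, and more than $3q/2$ when $q\equiv 2 \pmod 3$. For square $q$ we also find $q^{3/2}-q+1$ points such that four of them are coplanar only if three of the four are collinear. This last size is optimal up to a factor $\sqrt2+o(1)$.
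\end{abstract}

\maketitle

\section{Introduction}

This paper is about {\em tracks}, or {\em $4$-general sets}, in $\PP^4$ over the finite field $\F_q$: sets of points of which no plane contains four. A track is {\em complete} when no point can be added to it. We refer to \cite{pavese} for an overview of the subject. The maximum size of a track has order $q$ in $\PP^3$, where tracks are arcs, and order $q^2$ in $\PP^5$ (see \cite{pavese2}). In $\PP^4$ the maximum is known for the smallest fields (see \cite{climb}), but its order of magnitude is not, and the best upper bound is about $\sqrt2\,q^{3/2}$.

The problem can also be phrased in terms of codes. A track of size $n$ that spans $\PP^4$ gives the columns of a parity check matrix of an $[n,n-5,d]$-code with $d\ge5$, so large tracks correspond to long {\em almost MDS} codes \cite{deboer}. If the dual code is almost MDS as well, the code is called {\em near MDS}, and then $n\le 2q+3$ for $q>3$ \cite{dodunekov}.

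Elliptic curves give near MDS codes, and hence tracks, with $n=q+\lfloor2\sqrt q\rfloor$ or $n=q+\lfloor2\sqrt q\rfloor+1$, depending on $q$ (see \cite{book}). For large $q$ and non-zero $j$-invariant, at most two points can be added to these tracks \cite{giulietti}. Van de Voorde and Voloch \cite{VV} did much better when $3$ is a non-square in $\F_q$, that is, when $q\equiv\pm5\pmod{12}$. They showed that a normal rational curve and its derivative then form a complete track of size $2q+1$. Their hypothesis excludes characteristics $2$ and $3$, all fields of square order, and all primes congruent to $\pm1$ modulo $12$. To our knowledge, no infinite family of tracks with more than $2q+1$ points was known, and none with more than $q+O(\sqrt q)$ points over the excluded fields.

We prove the following.

\begin{Theorem}
\label{thm:main}
Let $q$ be a prime power.
\begin{enumerate}
\item[(a)] If $q\ge9$ is a power of $3$, then $\PP^4$ contains a complete track of size $2q+4$.
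\item[(b)] If $q$ is a square, then $\PP^4$ contains a track of size $2q-2\sqrt q+1$.
\item[(c)] If $q\equiv2\pmod3$, then $\PP^4$ contains a track of size $q+\lceil q/2\rceil+1$.
\end{enumerate}
\end{Theorem}

Part (a) gives $[2q+4,2q-1,5]$-codes, which are longer than any near MDS code with the same redundancy. The first is a $[22,17,5]$-code over $\F_9$. Part (b) asymptotically doubles the lower bound for every square $q$, and it exceeds $q+2\sqrt q+3$ for $q\ge25$. Part (c) is of interest when $q\equiv11\pmod{12}$ or $q$ is an odd power of $2$, and for these $q$ it exceeds $q+\lfloor2\sqrt q\rfloor+3$ once $q\ge23$. None of the proofs needs computer calculations.

The tracks in (b) are subsets of a much larger set. By a {\em quadrangle} we mean four coplanar points, no three of which are collinear.

\begin{Theorem}
\label{thm:quadrangle}
If $q$ is a square, then the maximum size $n$ of a subset of $\PP^4$ containing no quadrangle satisfies
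$$q^{3/2}-q+1\le n\le\sqrt2\,q^{3/2}+O(q).$$
\end{Theorem}

\begin{Remark}
\label{rem:upper}
The upper bound holds for all $q$, by a small change to the usual count for tracks (see \cite[Proposition 3.1]{pavese} and \cite[Remark 1.2]{VV}). Let $\calS$ be a set of $n$ points without a quadrangle. Two distinct lines that each contain two points of $\calS$ cannot meet outside $\calS$. Moreover, a point of $\calS$ lies on at most one line containing three or more points of $\calS$, and hence on at least $n-1-q$ lines containing exactly two. Therefore
$$(q-1)\,\frac{n(n-1-q)}2\le q^4+q^3+q^2+q+1-n,$$
which gives $n\le\sqrt2\,q^{3/2}+O(q)$.
\end{Remark}

\section{Proof of main result}
\label{sec:main}

We identify points with the vectors chosen to represent them. A {\em secant} of a set is a line through two of its points, and a {\em relation} is a linear dependence among distinct points in which all coefficients are non-zero. A set with no relation among at most four points is a track.

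Like the construction in \cite{VV}, parts (a) and (c) start from two rational curves. We use twisted cubics in the hyperplanes $H_A\colon x_1=0$ and $H_B\colon x_0=0$. Let $\pi=H_A\cap H_B$ and $P_\infty=(0,0,0,0,1)$.

\begin{Proposition}
\label{prop:glue}
Let $\calC_1,\calC_2\subset\F_q^3$, and put $\calA=\{(1,0,v)\mid v\in\calC_1\}$ and $\calB=\{(0,1,v)\mid v\in\calC_2\}$. Assume that each of $\calA\cup\{P_\infty\}$ and $\calB\cup\{P_\infty\}$ lies on a twisted cubic, and that no difference of two distinct elements of $\calC_1$ is proportional to a difference of two distinct elements of $\calC_2$. Then $\calA\cup\calB\cup\{P_\infty\}$ is a track.
\end{Proposition}

\begin{proof}
Any four points of a twisted cubic are independent, so a relation among at most four points involves both $\calA$ and $\calB$. The coordinates $x_0$ and $x_1$ show that its coefficients sum to zero on $\calA$ and on $\calB$. It therefore involves exactly two points of each set, with opposite coefficients, and this contradicts the assumption on differences.
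\end{proof}

The set $\calC_1$ in the next proof is the one behind the Fisher--Thas--Walker flock \cite{FT,walker}.

\begin{Theorem}
\label{thm:twomodthree}
If $q\equiv2\pmod3$, there is a track of size $q+\lceil q/2\rceil+1$.
\end{Theorem}

\begin{proof}
Identify $(x,y,z)\in\F_q^3$ with the polynomial $xX^2+yX+z$, and let $\calC_1=\{(3t,3t^2,t^3)\mid t\in\F_q\}$. Its differences are the polynomials $(X+s)^3-(X+t)^3$ with $s\ne t$. These are irreducible quadratics, because cubing is a bijection of $\F_q$.

For odd $q$, let $\calC_2$ consist of the $(q+1)/2$ vectors $(t,2t^2,t^3)$ with $t=a^2$ for some $a\in\F_q$. Such a vector is the polynomial $(aX+a^3)^2$. For even $q$, let $\calC_2$ consist of the $q/2$ vectors $(t^2,t,t^3)$ with $t^3=b^2+b$ for some $b\in\F_q$. Such a vector is the polynomial $(tX+b)^2+(tX+b)$. In both cases, every difference of elements of $\calC_2$ is a product of two polynomials of degree at most $1$, so Proposition \ref{prop:glue} applies.
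\end{proof}

From here until the end of the proof of Theorem \ref{thm:complete}, $q\ge9$ is a power of $3$. Fix a non-square $\eps\in\F_q$ with $\eps\ne-1$, and put
$$A(t)=(1,0,t,t^2,t^3),\qquad B(t)=(0,1,t,t^2,\eps t^3),\qquad R(s)=(1,\eps^2,\eps s,\eps s^2,0).$$
Let $\calA=\{A(t)\mid t\in\F_q\}$, $\calB=\{B(t)\mid t\in\F_q\}$ and $\calT_0=\calA\cup\calB\cup\{P_\infty\}$. The secants $A(s)A(t)$ and $B(s)B(t)$ meet $\pi$ in the points
\begin{equation}
\label{eq:directions}
(0,0,1,s+t,(s-t)^2)\quad\text{and}\quad(0,0,1,s+t,\eps(s-t)^2),
\end{equation}
respectively. As $s\neq t$ vary, these two families partition the set of points of $\pi$ with $x_2x_4\ne0$. In particular, $\calT_0$ is a track of size $2q+1$ by Proposition \ref{prop:glue}. We will add three of the points $R(s)$ to it.

We write $\chi$ for the quadratic character of $\F_q$, and recall from \cite[Theorem 5.48]{LN} that
\begin{equation}
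\label{eq:charsum}
\sum_{t\in\F_q}\chi(at^2+bt+c)=-\chi(a)\qquad\text{if } a\ne0\text{ and }b^2-4ac\ne0.
\end{equation}

\begin{Proposition}
\label{prop:secant}
Let $D(x,y,z)=z^2+x^3z+y^3$. A point $(1,0,x,y,z)\notin\calA$ lies on a secant of $\calA\cup\{P_\infty\}$ if and only if $D(x,y,z)$ is a non-zero square. A point $(0,1,x,y,z)\notin\calB$ lies on a secant of $\calB\cup\{P_\infty\}$ if and only if $D(x,y,z/\eps)$ is a non-zero square.
\end{Proposition}

\begin{proof}
The second statement follows from the first by a change of coordinates. For the first, put $m=y-x^2$ and $n=z-x^3$, so that $D=n^2+m^3$. The point lies on a secant through $P_\infty$ if and only if $m=0$, and in that case $D=n^2\ne0$. So assume that $m\ne0$.

For the point $\lambda A(t+d)+(1-\lambda)A(t)$, with $d\ne0$, we have
\begin{equation}
\label{eq:moments}
x=t+\lambda d,\qquad m=\lambda(1-\lambda)d^2,\qquad n=(1+\lambda)md.
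\end{equation}
Since $(1+\lambda)^2+\lambda(1-\lambda)=1$, this gives $D=(md)^2$. Conversely, if $D$ is a non-zero square, write $D=(md)^2$ and define $\lambda$ and $t$ by the last and first equations of \eqref{eq:moments}. The middle equation then follows from $m^3=D-n^2$, so the point lies on the secant $A(t)A(t+d)$.
\end{proof}

\begin{Proposition}
\label{prop:one-point}
Let $P=(1,\mu,x,y,z)$ with $\mu\ne0$. Then $\calT_0\cup\{P\}$ is a track if and only if $P$ lies on no line $A(t)B(u)$ and neither of the polynomials
\begin{align*}
f(T)&=\mu^2(\eps^2+\eps\mu^2-\mu)T^2+\mu\big((\eps-\mu^2)z-\eps x^3\big)T+z^2+x^3z+y^3,\\
g(T)&=(\mu^2+\eps-\eps^2\mu)T^2+\big((\mu^2-\eps)z-\eps x^3\big)T+\mu^2z^2+\eps x^3z+\eps^2\mu y^3
\end{align*}
takes a non-zero square value on $\F_q$.
\end{Proposition}

\begin{proof}
The first condition is clearly necessary, so assume that it holds. A plane spanned by three points of $\calT_0$ and containing $P$ lies in neither $H_A$ nor $H_B$. It is therefore spanned by some $B(t)$ and a secant of $\calA\cup\{P_\infty\}$, or by some $A(t)$ and a secant of $\calB\cup\{P_\infty\}$. Such a plane contains $P$ if and only if the secant contains $P-\mu B(t)$, respectively $(P-A(t))/\mu$. By the first condition, these points are not in $\calA\cup\calB$. The result now follows from Proposition \ref{prop:secant}, because cubing is a bijection of $\F_q$ and
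\begin{align*}
f(t^3)&=D(x-\mu t,\ y-\mu t^2,\ z-\eps\mu t^3),\\
g(t^3)&=\eps^2\mu^4\,D\Big(\frac{x-t}{\mu},\ \frac{y-t^2}{\mu},\ \frac{z-t^3}{\eps\mu}\Big).\qedhere
\end{align*}
\end{proof}

\begin{Proposition}
\label{prop:triple}
There are distinct $s_1,s_2,s_3\in\F_q^*$ such that
$$\Delta(s_i,s_j)=(\eps-1)^2(s_i+s_j)^2+\eps s_is_j$$
is a non-square whenever $i\ne j$.
\end{Proposition}

\begin{proof}
Note that $(\eps-1)^2+\eps=(\eps+1)^2$. The quadratic polynomial $h(w)=\Delta(w,1)$ has leading coefficient $(\eps-1)^2$ and non-square discriminant $\eps(\eps+1)^2$. So it has no roots in $\F_q$ and, by \eqref{eq:charsum}, the set $S$ of $w\in\F_q$ for which $h(w)$ is a non-square has $(q+1)/2$ elements. As $h(0)=(\eps-1)^2$ and $h(1)=(\eps+1)^2$, neither $0$ nor $1$ is in $S$. Choose $a\in S$. Both $S$ and $aS$ contain more than half of $\F_q^*$, so there is some $b\in S\cap aS$. Then $a$, $b$ and $b/a$ lie in $S$, and we can take $(s_1,s_2,s_3)=(1,a,b)$.
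\end{proof}

\begin{Theorem}
\label{thm:construction}
With $s_1,s_2,s_3$ as in Proposition \ref{prop:triple}, the set
$$\calT=\calT_0\cup\{R(s_1),R(s_2),R(s_3)\}$$
is a track of size $2q+4$.
\end{Theorem}

\begin{proof}
The points $R(s)$ lie on an irreducible conic in the plane $\sigma$ given by $x_1=\eps^2x_0$ and $x_4=0$. This plane is disjoint from $\calT_0$. A line $A(t)B(u)$ meets $\sigma$ only if $t^3+\eps^3u^3=0$, that is, $t=-\eps u$, and the point of intersection is then
$$J(u)=A(-\eps u)+\eps^2B(u)=(1,\eps^2,\eps(\eps-1)u,-\eps^2u^2,0).$$
Suppose that there is a relation among at most four points of $\calT$. Since $\calT_0$ is a track, it involves one, two or three of the points $R(s_i)$.

To exclude the first case, we apply Proposition \ref{prop:one-point} to $R(s)$ with $s\ne0$. If $R(s)=J(u)$, then $s=(\eps-1)u$ and $s^2=-\eps u^2$. This gives $(\eps+1)^2u^2=0$ and hence $s=0$, a contradiction. Moreover, for $P=R(s)$ we have
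$$f(T)=\eps^3(\eps^3T+s^3)^2,\qquad g(T)=\eps(T+\eps^3s^3)^2,$$
and neither takes a non-zero square value. So $\calT_0\cup\{R(s)\}$ is a track.

In the second case, a line $\ell=R(s_i)R(s_j)$ meets a secant of $\calT_0$. The only point of $\ell$ in $H_A\cup H_B$ is $(0,0,1,s_i+s_j,0)$. By \eqref{eq:directions}, the secants of $\calA\cup\{P_\infty\}$ and $\calB\cup\{P_\infty\}$ meet $\pi$ only in points with $x_4\ne0$. So the secant is a line $A(t)B(u)$, and $J(u)\in\ell$. Inside $\sigma$, the line $\ell$ has equation $x_3=(s_i+s_j)x_2-\eps s_is_jx_0$, and we obtain
$$\eps u^2+(\eps-1)(s_i+s_j)u-s_is_j=0.$$
This is impossible, since the discriminant $\Delta(s_i,s_j)$ of this equation is a non-square.

Finally, $R(s_1),R(s_2),R(s_3)$ span $\sigma$, which contains no point of $\calT_0$, so the third case does not occur either.
\end{proof}

\begin{Theorem}
\label{thm:complete}
The track $\calT$ is complete.
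\end{Theorem}

\begin{proof}
Suppose that a point $P$ can be added to $\calT$. By a theorem of Segre \cite{segre}, an arc in $\PP^3$ has at most $q+1$ points when $q\ge5$ is odd. Both $H_A$ and $H_B$ already contain $q+1$ points of $\calT$, so $P=(1,\mu,x,y,z)$ with $\mu\ne0$.

A polynomial $aT^2+bT+c$ with $b^2-4ac\ne0$ takes a non-zero square value. This is clear if $a=0$, and follows from \eqref{eq:charsum} and $q\ge9$ otherwise. By Proposition \ref{prop:one-point}, the discriminants of $f$ and $g$ therefore vanish. After division by $\mu^2$ and $\eps^2$ respectively, this says that
\begin{align}
(\eps^2+\eps\mu^2-\mu)y^3&=\eps^2x^6+\mu(1+\eps\mu)x^3z+\mu(1+\mu^3)z^2,\label{eq:discf}\\
\mu(\mu^2+\eps-\eps^2\mu)y^3&=x^6+(1+\eps\mu)x^3z+(1+\mu^3)z^2.\label{eq:discg}
\end{align}
Subtracting $\mu$ times \eqref{eq:discg} from \eqref{eq:discf}, we find
$$(\eps^2-\mu)\big((1+\mu)y-x^2\big)^3=0.$$

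Assume first that $(1+\mu)y=x^2$. If $\mu=-1$, then $x=0$, and \eqref{eq:discf} becomes $(\eps-1)^2y^3=0$. So $P=A(t)-B(t)$, where $(1-\eps)t^3=z$. If $\mu\ne-1$, we can write $x=(1+\mu)t$ and $y=(1+\mu)t^2$, and \eqref{eq:discg} reduces to $(z-(1+\eps\mu)t^3)^2=0$. So $P=A(t)+\mu B(t)$. In both cases $P$ lies on a secant of $\calT_0$, a contradiction.

Hence $\mu=\eps^2$. If $z=0$, then $P$ lies in the plane $\sigma$ spanned by the $R(s_i)$, which is impossible. If $z\ne0$, choose $i$ with $x\ne\eps s_i$. Then $P-R(s_i)$ is a point of $\pi$ with $x_2x_4\ne0$, so by \eqref{eq:directions} it lies on a secant of $\calA$ or of $\calB$. This again gives four coplanar points.
\end{proof}

We now turn to fields of square order $q=r^2$, in any characteristic. Let $E=\F_{q^3}$, and let $\Tr$ and $N$ be the trace and norm from $E$ to $\F_q$. Write $\bar x=x^{r^3}$. This involution of $E$ has fixed field $\F_{r^3}$, commutes with $\Tr$, and acts on $\F_q$ as $x\mapsto x^r$. Fix $\beta\in E$ with $\Tr(\beta)\notin\F_r$. We regard $\PP^4$ as the projective space of the five-dimensional $\F_q$-vector space
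$$W=\{(y,u)\in E^2\mid\Tr(u)=\Tr(\beta y)\}.$$
The group $G=\{y\in E\mid y\bar y=1\}$ has order $r^3+1$, and $G\cap\F_q$ has order $r+1$. Let $Y$ be a set of coset representatives for $G\cap\F_q$ in $G$, with $1\in Y$. Thus $|Y|=q-r+1$, and no two elements of $Y$ are proportional over $\F_q$. For $y\in Y$, put
$$K_y=\{u\in E\mid u=y^{q+q^2}\bar u\},\qquad L_y=\{(y,u)\in W\mid u\in K_y\}.$$
Finally, choose a non-zero $d_0\in K_1=\F_{r^3}$ with $\Tr(d_0)=0$, and put
$$P_0=(0,d_0),\qquad\calX=\{P_0\}\cup\bigcup_{y\in Y\setminus\{1\}}L_y.$$

The set $Y$ represents the cyclic plane arc studied in \cite{kestenband,FHT,BS}. A cyclic group of the same order also underlies Pavese's $5$-general set in $\PP^6$ over $\F_r$ \cite{pavese2}. The arc property is well known, but we include its short proof.

\begin{Proposition}
\label{prop:arc}
Any three elements of $Y$ are linearly independent over $\F_q$.
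\end{Proposition}

\begin{proof}
Otherwise, three distinct elements of $Y$ have non-zero $\F_q$-multiples $z_1,z_2,z_3$ with $z_1+z_2=z_3$. We have $\bar z_i=c_i/z_i$ with $c_i\in\F_r^*$, so $c_1/z_1+c_2/z_2=c_3/(z_1+z_2)$. Hence $w=z_1/z_2$ satisfies the quadratic equation $(c_1+c_2w)(1+w)=c_3w$. As $E$ has degree $3$ over $\F_q$, this forces $w\in\F_q$, a contradiction.
\end{proof}

\begin{Proposition}
\label{prop:lines}
For $y\in Y\setminus\{1\}$, the set $L_y$ consists of $r$ collinear points.
\end{Proposition}

\begin{proof}
Since $y^{q+q^2}\in G$, Hilbert's Theorem 90 gives $w\in E^*$ with $w/\bar w=y^{q+q^2}$, and then $K_y=w\F_{r^3}$. We claim that the $\F_r$-linear map $\Tr\colon K_y\to\F_q$ is surjective. If not, its image lies in $\lambda\F_r$ for some $\lambda\in\F_q^*$, and $v=w/\lambda$ satisfies $\Tr((v-\bar v)k)=0$ for all $k\in\F_{r^3}$. As $\F_{r^3}$ spans $E$ over $\F_q$, we get $v=\bar v$. But then $N(y)/y=w/\bar w=\lambda/\bar\lambda$, so $y\in\F_q$, a contradiction.

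It follows that the solutions $u\in K_y$ of $\Tr(u)=\Tr(\beta y)$ form an affine line over $\F_r$, which proves the statement.
\end{proof}

\begin{Theorem}
\label{thm:square}
The set $\calX$ has $q^{3/2}-q+1$ points, and any four coplanar points of $\calX$ include three points of the same set $L_y$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:lines}, $|\calX|=r(q-r)+1$. Suppose that there is a relation among at most four points of $\calX$, no three of which lie in the same $L_y$.

Assume first that it involves at most three of the sets $L_y$. Applying Proposition \ref{prop:arc} to the first coordinates, we see that each of these sets contributes exactly two points, with opposite coefficients. Their contribution to the relation is a non-zero $\F_q$-multiple of a vector $(0,d)$ with $d\in K_y\setminus\{0\}$. If $P_0$ occurs, its contribution has the same form, with $y=1$. There are at most two contributions in all, and they must cancel. So there are distinct $y_1,y_2\in Y$ and non-zero $d_i\in K_{y_i}$ with $d_1/d_2\in\F_q$. Since $d_i/\bar d_i=N(y_i)/y_i$, we get $y_1/y_2\in\F_q$, a contradiction.

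The relation therefore involves four points $(y_i,u_i)\in L_{y_i}$ with $y_1,\dots,y_4$ distinct. By Proposition \ref{prop:arc}, there is an $\F_q$-linear map $\varphi\colon E\to E$ with $\varphi(y_i)=u_i$ for $i=1,2,3$, and its graph is contained in $W$. The relation shows that $\varphi(y_4)=u_4$ as well. Write
$$\varphi(y)=ay+by^q+cy^{q^2},\qquad a,b,c\in E.$$
For $y=y_1,\dots,y_4$ we have $\bar y=1/y$ and $\varphi(y)\in K_y$, so
$$ay+by^q+cy^{q^2}=y^{q+q^2}\Big(\frac{\bar a}{y}+\frac{\bar b}{y^q}+\frac{\bar c}{y^{q^2}}\Big).$$
With $e=b-\bar c$, this becomes
$$ay^2+ey^{1+q}-\bar ey^{1+q^2}-\bar ay^{q+q^2}=0.$$
Raising this equation to the powers $q$ and $q^2$, we see that the three quadratic forms
\begin{align*}
\Phi_0&=aX_0^2+eX_0X_1-\bar eX_0X_2-\bar aX_1X_2,\\
\Phi_1&=a^qX_1^2+e^qX_1X_2-\bar e^qX_1X_0-\bar a^qX_2X_0,\\
\Phi_2&=a^{q^2}X_2^2+e^{q^2}X_2X_0-\bar e^{q^2}X_2X_1-\bar a^{q^2}X_0X_1
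\end{align*}
vanish at the four points $p_i=(y_i,y_i^q,y_i^{q^2})$ of the projective plane over $E$. Any three of the $y_i$ form a basis of $E$ over $\F_q$, so no three of the $p_i$ are collinear. The quadratic forms vanishing at the $p_i$ therefore form a space of dimension $2$.

If $a\ne0$, then the square terms show that $\Phi_0,\Phi_1,\Phi_2$ are linearly independent, which is impossible. So $a=0$. Then $eX_1-\bar eX_2$ vanishes at all the $p_i$, which forces $e=0$. Thus $\varphi(1)=b+\bar b$. As $(1,\varphi(1))\in W$, we conclude that
$$\Tr(\beta)=\Tr(b)+\overline{\Tr(b)}\in\F_r,$$
contrary to the choice of $\beta$.
\end{proof}

\paragraph{\bf Proof of Theorems \ref{thm:main} and \ref{thm:quadrangle}.}
Part (a) of Theorem \ref{thm:main} follows from Theorems \ref{thm:construction} and \ref{thm:complete}, and part (c) is Theorem \ref{thm:twomodthree}. For part (b), take $P_0$ together with any two points from each of the $q-\sqrt q$ sets $L_y$ with $y\ne1$. This is a track by Theorem \ref{thm:square}. The same theorem and Proposition \ref{prop:lines} show that $\calX$ contains no quadrangle, which together with Remark \ref{rem:upper} proves Theorem \ref{thm:quadrangle}. \qed

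\begin{Remark}
\label{rem:open}
We have not decided whether tracks of order $q^{3/2}$ exist, as asked in \cite[Problem 5.7]{pavese}, or even whether the maximum size of a track is superlinear in $q$. The set $\calX$ has the right size, but a track contains at most two points of each $L_y$. Theorem \ref{thm:quadrangle} does show that a proof of an upper bound $o(q^{3/2})$ for all $q$ would have to use the absence of collinear triples, and not only that of quadrangles.

For $q\equiv\pm5\pmod{12}$ we do not improve on \cite{VV}. Combining that result with Theorem \ref{thm:main} gives a track with more than $3q/2$ points for every $q\ge5$ that is not an odd power of a prime $p\equiv1\pmod{12}$. For the remaining fields we know of no construction with more than $q+O(\sqrt q)$ points.
\end{Remark}

\end{document}
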